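\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb D}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}
\title{\bf Sharp Neumann eigenvalue bounds under a curvature upper bound:
multiply connected domains and supercritical areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Long and Zou proved a sharp two-disk bound for the second positive Neumann
eigenvalue of a simply connected surface with Gaussian curvature at most $K$ and
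area at most $4\pi/K$ when $K>0$. We extend it in two directions. First, every
Lipschitz open subset $\Omega$ of such a surface, whatever its topology, satisfies
\[
 \frac1{\lambda_2(\Omega)}+\frac1{\lambda_3(\Omega)}\ge\frac2{\lambda_1(D_K(A/2))},
 \qquad A=|\Omega|,
\]
where $D_K(s)$ is the disk of curvature $K$ and area $s$. Below the critical
ambient area, equality holds only for two disjoint model disks. The same argument
proves the Szeg\H{o}--Weinberger inequality, in reciprocal form, for arbitrary
domains in Cartan--Hadamard surfaces. Second, for simply connected surfaces and
$K>0$ we determine the supremum of $\lambda_2$ at every area. It equals $2K$ on
the whole interval $4\pi\le KA\le8\pi$, which joins the two-disk value to the
two-sphere value $16\pi/A$. The main tool is a nonlinear two-pole potential that
allows mass transplantation in the absence of symmetry.

\medskip
\noindent\textbf{Mathematics Subject Classification:} 35P15; 58J50
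\end{abstract}

\section{Introduction and main results}
Sharp upper bounds for low Neumann eigenvalues come from two methods with
complementary strengths. Szeg\H{o}'s conformal transplantation~\cite{Szego}
tolerates variable curvature but needs a simply connected domain. Weinberger's
mass transplantation~\cite{Weinberger} tolerates any topology but relies on the
symmetry of the ambient space. For the second positive eigenvalue, the first method
gave the planar two-disk theorem of Girouard--Nadirashvili--Polterovich~\cite{GNP}.
The second gave the two-ball theorems of Bucur--Henrot~\cite{BH},
Freitas--Laugesen~\cite{FL} and Bucur--Martinet--Nahon~\cite{BMN} in the three
space forms, and their reciprocal form due to Chen--Yang~\cite{CY}.

On simply connected surfaces of area $A$ and curvature at most $K$, the first
positive eigenvalue was treated by Bandle~\cite{Bandle},
Langford--Laugesen~\cite{LL} and Provenzano--Savo~\cite{PS}; see also
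\cite{CY,HLWZ}. The two-disk bound for the second was conjectured in~\cite{LL} and
proved by Liu--Long--Zou~\cite{LLZ}, with a reciprocal strengthening.
Wang--Wang~\cite{WW} obtained it independently as part of a Robin family. These
results all assume that the domain is simply connected and that $KA\le4\pi$. For
general domains in Cartan--Hadamard manifolds, the closest result we know is
K.~Wang's estimate of the first positive eigenvalue~\cite{KW}, which loses a
factor depending on a lower curvature bound.

We show that simple connectivity is needed only of a surface \emph{containing}
the domain. For simply connected domains we also remove the restriction on the area.

\paragraph{The setting.}
A \emph{$K$-disk} is a bounded simply connected domain $\Sigma\subset\C$ with a
metric $g=\omega|dz|^2$, where $\omega$ is continuous and positive on
$\overline\Sigma$ and
\begin{equation}\label{eq:curv}
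 \Delta\log\omega+2K\omega\ge0\quad\text{in }\mathcal D'(\Sigma).
\end{equation}
For smooth $\omega$ this says $K_g\le K$. Lipschitz $K$-disks form the setting (L)
of~\cite{LLZ}. They include its setting (G), since a closed disk in a smooth surface
lies in one isothermal chart.

Let $\Omega\subset\Sigma$ be a nonempty open set with Lipschitz boundary. It may
have holes or several components, and it may equal $\Sigma$. Write $A=|\Omega|$ for
its $g$-area. The forms
\[
 E(w)=\int_\Omega|\nabla w|^2\,dv_g,\qquad M(w)=\int_\Omega|w|^2\,dv_g
 \qquad(w\in H^1(\Omega))
\]
define the Neumann eigenvalues $0=\lambda_0\le\lambda_1\le\cdots$. We put
$1/0=\infty$. Let $D_K(s)$ be the open geodesic disk of area $s$ in the simply
connected model surface of curvature $K$, and let $\beta_K(s)=\lambda_1(D_K(s))$.

\begin{theorem}\label{thm:main}
Let $K\in\R$ and let $\Sigma$ be a $K$-disk with $K|\Sigma|\le4\pi$. Every
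Lipschitz open set $\Omega\subset\Sigma$ satisfies
\begin{equation}\label{eq:main}
 \frac1{\lambda_2}+\frac1{\lambda_3}\ge\frac2{\beta_K(A/2)},
 \qquad\lambda_2\le\beta_K(A/2).
\end{equation}
If $K|\Sigma|<4\pi$, equality holds in either inequality exactly when $\Omega$ has
two components, each isometric to $D_K(A/2)$. In particular, both inequalities are
then strict for connected $\Omega$.
\end{theorem}

\begin{theorem}\label{thm:area}
Let $K>0$ and let $\Omega$ be a Lipschitz $K$-disk of area $A$. If $KA>4\pi$, then
\begin{equation}\label{eq:super}
 \frac1{\lambda_2}+\frac1{\lambda_3}>\frac1K,\qquad\lambda_2<2K.
\end{equation}
Both constants are sharp for every $A$ with $4\pi<KA\le8\pi$. Over all Lipschitz
$K$-disks of area $A$,
\begin{equation}\label{eq:sup}
 \sup\lambda_2=\begin{cases}
 \beta_K(A/2),&KA\le4\pi,\\
 2K,&4\pi\le KA\le8\pi,\\
 16\pi/A,&KA\ge8\pi.
 \end{cases}
\end{equation}
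\end{theorem}

\begin{theorem}\label{thm:first}
Let $\Sigma$ be a $K$-disk and let $\Omega\subset\Sigma$ be a Lipschitz open set with
$K(|\Sigma|+A)\le4\pi$. Then
\begin{equation}\label{eq:first}
 \frac1{\lambda_1}+\frac1{\lambda_2}\ge\frac2{\beta_K(A)},
 \qquad\lambda_1\le\beta_K(A).
\end{equation}
If $K(|\Sigma|+A)<4\pi$, equality holds in either inequality exactly when $\Omega$ is
isometric to $D_K(A)$.
\end{theorem}

The area hypotheses of Theorems~\ref{thm:main} and~\ref{thm:first} are void for
$K\le0$. By uniformization, every bounded subset of a Cartan--Hadamard surface lies
in a relatively compact coordinate disk. This gives the following consequence.

\begin{corollary}\label{cor:CH}
In a complete simply connected smooth surface with $K_g\le K\le0$, every bounded
Lipschitz open set satisfies \eqref{eq:main} and \eqref{eq:first}, with the equality
cases stated above.
\end{corollary}

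\begin{remark}
The case $\Omega=\Sigma$ of Theorem~\ref{thm:main} is \cite[Theorem~1.1]{LLZ},
together with the inequalities of \cite[Theorem~1.3]{LLZ}. Constant curvature gives
the two-dimensional two-ball bounds of~\cite{BH,FL,BMN,CY}. In \eqref{eq:sup}, the
first line is due to~\cite{LLZ}, and the upper bound in the third comes from
Nadirashvili~\cite{Nad} and Petrides~\cite{Pet}. The middle line is the new one.
On the round sphere, the hypothesis of Theorem~\ref{thm:first} extends the condition
of~\cite{BMN} that $\Omega$ avoid a cap of area $A$.
\end{remark}

\paragraph{Method and related results.}
Weinberger's trial field has constant modulus outside the model disk, and its
phase has bounded gradient there. We reproduce these two properties without
symmetry. The two-pole Green function of~\cite{LLZ} is replaced by the solution of
a monotone quasilinear equation on $\Sigma$. It is harmonic where the conjugate
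phase is steep, and almost constant where the phase is not. The equation
regularizes the relaxed form~\cite{KS} of the Bernoulli problem of
Beurling~\cite{Beurling} and Alt--Caffarelli~\cite{AC}, but we need no
free-boundary theory. Monotonicity gives uniqueness and continuous dependence on
the poles.

Adapting the profile to the level sets is the idea of Provenzano--Savo~\cite{PS}.
Here the profile is explicit, in terms of the Riccati function studied
in~\cite{LLZ,WW}. Our field need not have isotropic energy on $\Omega$, so we
weight its two components differently. The weights play the role of the trace-free
cancellation of He--Li--Tang~\cite{HLT}. The centering argument is a version on
$S^3\times S^3$ of the degree computation in \cite[Section~5]{LLZ}, and the
interface step in the equality case follows \cite[Theorem~4.4]{LLZ}.
For Theorem~\ref{thm:area} we cut the Riccati function off at a finite value; a
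related continuation appears in~\cite{WW}.

\paragraph{Scope of the main results.}
Some ambient hypothesis is necessary, as the flat cylinder in~\cite{LLZ} shows.
We verify in Section~\ref{sec:sharp} that the constant $4\pi$ in
Theorem~\ref{thm:main} cannot be increased, and that the two-disk bound fails for
simply connected surfaces at every area with $4\pi<KA<8\pi$. We do not classify
equality at the endpoints of the area hypotheses in Theorems~\ref{thm:main}
and~\ref{thm:first}. Nor do we determine the infimum of the reciprocal sum for
$KA>8\pi$. The method is two-dimensional.

\paragraph{Organization.}
Section~\ref{sec:prelim} contains the isoperimetric inequality and a property of
the model profile. The trial fields are built in Section~\ref{sec:potential} and
estimated in Section~\ref{sec:comparison}. Section~\ref{sec:center} completes the
proofs of Theorems~\ref{thm:main} and~\ref{thm:first}, and
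Section~\ref{sec:large} proves Theorem~\ref{thm:area}.

\section{Analytic and geometric preliminaries}\label{sec:prelim}
\paragraph{Conventions.}
Gradients, lengths and areas refer to $g$, while $\Delta$ is the Euclidean
Laplacian. Until the end of Section~\ref{sec:center} we treat
Theorem~\ref{thm:main} ($j=2$) and Theorem~\ref{thm:first} ($j=1$) together. Put
\[
 m=A/j,\qquad\beta=\beta_K(m),\qquad
 N=\begin{cases}4\pi/K-|\Sigma|,&K>0,\\ m,&K\le0.\end{cases}
\]
The hypotheses give
\begin{equation}\label{eq:N}
 Km\le2\pi,\qquad N\ge0,\qquad|\Sigma|+N\ge2m,\qquad N\ge m\ \text{ if }j=1.
\end{equation}
When the area hypothesis is strict, $Km<2\pi$ and $N>0$.

\subsection{The isoperimetric inequality}
Let $I(a)=\sqrt{a(4\pi-Ka)}$. The Bol--Fiala inequality, in the form proved for
continuous weights in \cite[Lemma~2.2]{LLZ}, states that every smooth Jordan domain
$V\Subset\Sigma$ in a $K$-disk satisfies
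\begin{equation}\label{eq:bol}
 \operatorname{Length}(\partial V)^2\ge|V|(4\pi-K|V|).
\end{equation}

\begin{lemma}\label{lem:iso}
If $K|\Sigma|\le4\pi$ and $0\le w\in H^1_0(\Sigma)$, then
$\int_\Sigma|\nabla w|\,dv_g\ge\int_0^\infty I(|\{w>t\}|)\,dt$.
\end{lemma}
\begin{proof}
Since $I''=-4\pi^2/I^3$ and $I(0)=0$, the function $I$ is subadditive. Also
$I(a-a')\le I(a)+I(a')$ for $0\le a'\le a\le|\Sigma|$. For $K\le0$ this holds by
monotonicity. For $K>0$ it follows from subadditivity and $I(a)=I(4\pi/K-a)$.

Each component of a smooth open set $V\Subset\Sigma$ is a Jordan domain with
finitely many Jordan domains removed, and all of them are compactly contained in
$\Sigma$. Thus \eqref{eq:bol} gives $\operatorname{Length}(\partial V)\ge I(|V|)$.
The coarea formula proves the lemma for $w\in C_c^\infty(\Sigma)$. Density and
Fatou's lemma give the general case.
\end{proof}

\subsection{The model profile}
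Write the model metric as $dr^2+S(r)^2d\theta^2$, with $S''=-KS$, $S(0)=0$ and
$S'(0)=1$. Let $R$ be the radius of $D_K(m)$. All statements are invariant under
scaling of $g$, so we assume
\[
 S(R)=1.
\]
The first positive eigenspace of $D_K(m)$ is spanned by $v(r)\cos\theta$ and
$v(r)\sin\theta$, where
\begin{equation}\label{eq:ode}
 -(Sv')'+v/S=\beta Sv,\qquad v(0)=0,\quad v'(R)=0,\quad v(R)=1.
\end{equation}
If $Km<2\pi$, then $v'>0$ on $[0,R)$ and $\beta>2K$; see
\cite[Lemma~2.3]{LLZ}. If $Km=2\pi$, then $K=1$, $v=S$ and $\beta=2$.

Use the area $a=2\pi\int_0^rS\in[0,m]$ as variable, and set
\[
 \sigma(a)=S(r),\qquad f(a)=v(r),\qquad\rho(a)=\frac{S(r)v'(r)}{v(r)},
 \qquad y(a)=\frac{1-\rho(a)^2}{\sigma(a)^2}.
\]
Then $\rho(0)=1$, $\rho(m)=0$ and $2\pi\sigma=I$ on $[0,m]$. For $a\ge m$ we put
$\sigma(a)=1$ and $\rho(a)=0$.

\begin{lemma}\label{lem:model}
On $(0,m)$,
\begin{equation}\label{eq:riccati}
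 \frac{f'}f=\frac{\rho}{2\pi\sigma^2},\qquad2\pi\rho'=y-\beta,
 \qquad1\le y\le\beta/2.
\end{equation}
If $Km<2\pi$, then $y>1$ on $(0,m)$.
\end{lemma}
\begin{proof}
In this proof primes denote derivatives in $r$. Equation~\eqref{eq:ode} gives
\[
 \rho'=S(y-\beta),\qquad(v^2-S^2v'^2)'=\beta S^2(v^2)'.
\]
The two identities in \eqref{eq:riccati} follow from the definition of $\rho$ and
the first formula. The second gives $y=\beta S^{-2}v^{-2}\int_0^rS^2(v^2)'$, so
$y>0$ and $y(0+)=\beta/2$. At $r=R$ we have $y=1$. If $Km=2\pi$, then $y\equiv1$.

Otherwise put $z=yS'+\rho(y-\beta)$. Differentiation gives
\[
 y'=-2z/S,\qquad(S^2v^2z)'=S^3v^2\bigl[(\beta-y)^2-Ky\bigr].
\]
Since $\beta>2K$, the bracket is positive near $r=0$ and wherever $0<y\le\beta/2$.
Hence $z>0$ near $0$. Up to a first zero of $z$ we would have $y<\beta/2$, so
$S^2v^2z$ would be increasing. Thus $z$ has no zero, and $y$ decreases strictly.
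\end{proof}

For $K\ge0$, the monotonicity of $y$ is the concavity proved in
\cite[Lemma~4.1]{LLZ}.

\section{Two-pole potentials and trial functions}\label{sec:potential}
\subsection{A nonlinear potential and its conjugate phase}
The results of this subsection hold on every $K$-disk, whatever its area. Fix a
Riemann map $\zeta:\Sigma\to\D$. For $P=(P_1,P_2)\in S^3\subset\C^2$ define
\[
 B_P=\frac{P_1+\widehat P_2\zeta}{1+\overline P_1\widehat P_2\zeta},
 \quad\widehat P_2=\frac{P_2}{|P_2|},\quad\text{if }P_2\ne0;
 \qquad B_P=P_1\quad\text{if }P_2=0.
\]
Thus $B_P$ is a conformal map onto $\D$ or a unimodular constant. It depends
continuously on $P$ for locally uniform convergence, and
$B_{e^{i\vartheta}P}=e^{i\vartheta}B_P$. For $P,Q\in S^3$ write
\[
 B_P/B_Q=e^{-H^0+i\theta^0}.
\]
Let $p$ be the zero and $q$ the pole of this quotient. Either may be absent, and we
call both of them poles of $H^0$. Then $H^0$ is a difference of Dirichlet Green
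functions, with $-\Delta H^0=2\pi(\delta_p-\delta_q)$ and absent terms omitted. By
conformal invariance, its truncations belong to $H^1_0(\Sigma)$. If $J$ denotes
rotation by $\pi/2$, then $J\nabla\theta^0=\nabla H^0$.

Fix $0<\delta\le1$ and define, for $s\ge0$ and tangent vectors $\xi$,
\[
 \Theta(s)=\max\bigl\{s,\ \min\{s/\delta,\ 1-\delta+\delta s\}\bigr\},
 \qquad\mathcal A(\xi)=\Theta(|\xi|)\frac{\xi}{|\xi|},\quad\mathcal A(0)=0.
\]
The slopes of $\Theta$ lie in $[\delta,1/\delta]$. Hence $\mathcal A$ is Lipschitz and
$\langle\mathcal A(\xi)-\mathcal A(\xi'),\xi-\xi'\rangle\ge\delta|\xi-\xi'|^2$. Moreover,
\begin{equation}\label{eq:Theta}
 s\le\Theta(s)\le\max\{s,1\},\qquad s\Theta(s)\ge s-\delta.
\end{equation}
Indeed, either $s\le\delta$ or $\Theta(s)\ge1-\delta$, and $\Theta(s)=s$ for $s\ge1$.

\begin{lemma}\label{lem:potential}
For every $(P,Q)$ there are $h\in H^1_0(\Sigma)\cap C(\Sigma)$ and
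$\varphi\in H^1_{\rm loc}(\Sigma)$, with $\nabla\varphi\in L^2(\Sigma)$, such that
$H=H^0+h$ and $\theta=\theta^0+\varphi$ satisfy
\begin{equation}\label{eq:conj}
 J\nabla\theta=\mathcal A(\nabla H).
\end{equation}
They can be chosen with the following properties.
\begin{enumerate}
\item[(i)] The pair $(H,e^{i\theta})$ is continuous in $(P,Q)$ for convergence in
measure, and $\|H\|_{L^1}$ is uniformly bounded.
\item[(ii)] Replacing $P$ by $e^{i\vartheta}P$ preserves $H$ and adds $\vartheta$ to
$\theta$. Exchanging $P$ and $Q$ changes the signs of $H$ and $\theta$. If $P=Q$,
then $H=0$ and $e^{i\theta}=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Existence.} Put $\mathcal N(\xi)=\mathcal A(\xi)-\xi$, so that $|\mathcal N|\le1$.
Consider the equation
\begin{equation}\label{eq:h}
 \int_\Sigma\langle Z,\nabla w\rangle\,dv_g=0\quad(w\in H^1_0(\Sigma)),
 \qquad Z=\nabla h+\mathcal N(\nabla H^0+\nabla h).
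\end{equation}
It is given by a Lipschitz, strongly monotone operator on $H^1_0(\Sigma)$, so it has a
unique solution $h$. Testing with $h$ gives $\|\nabla h\|_2^2\le|\Sigma|$. Since
$\Delta h$ is the divergence of a bounded field, $h$ is continuous in $\Sigma$.

The field $Z\in L^2$ is divergence free and $\Sigma$ is simply connected. Hence
$Z=J\nabla\varphi$ for a unique $\varphi$ with mean zero on a fixed small disk. This
proves \eqref{eq:conj}. Uniqueness and the oddness of $\mathcal N$ give (ii).

\emph{Continuity.} If $(P_n,Q_n)\to(P,Q)$, then $H^0_n$, $\nabla H^0_n$ and
$e^{i\theta_n^0}$ converge off the zeros of $B_P$ and $B_Q$. Strong monotonicity gives
\[
 \delta\|\nabla(h_n-h)\|_2\le
 \|\mathcal N(\nabla H_n^0+\nabla h)-\mathcal N(\nabla H^0+\nabla h)\|_2,
\]
and the right side tends to zero by dominated convergence. Therefore $Z_n\to Z$ in
$L^2$ and $\varphi_n\to\varphi$ in $H^1_{\rm loc}$. Finally, the Green functions of
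the bounded domain $\Sigma$ are uniformly bounded in $L^1$, and so is $h$.
\end{proof}

From now on $s=|\nabla H|$ and $\Theta=\Theta(s)$. By \eqref{eq:conj},
\begin{equation}\label{eq:orth}
 |\nabla\theta|=\Theta,\qquad\langle\nabla H,\nabla\theta\rangle=0.
\end{equation}
Let $\Phi$ be Lipschitz, with $\Phi(0)=0$ and $\Phi'$ compactly supported. Since $h$
is bounded near the poles, $\Phi(H)$ is constant near each of them. It is unchanged
when $H^0$ is truncated at a high level, so $\Phi(H)\in H^1_0(\Sigma)$.

\begin{lemma}\label{lem:flux}
Let $\mathcal I$ be the union of $(0,\infty)$, if $p$ is present, and $(-\infty,0)$, if
$q$ is present. For Borel $\phi\ge0$ and continuous $2\pi$-periodic $\psi\ge0$,
\begin{equation}\label{eq:flux}
 \int_\Sigma\phi(H)\psi(\theta)\,s\Theta\,dv_g
 =\int_{\mathcal I}\phi\,dt\int_0^{2\pi}\psi\,d\vartheta.
\end{equation}
If $q$ is absent, then $H\ge0$.
\end{lemma}
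\begin{proof}
It suffices to take $\phi\in C_c(\R)$. Put $w=\int_0^H\phi\in H^1_0(\Sigma)$. By
\eqref{eq:conj}, the left side equals
$\int\langle\nabla w,J\psi(\theta)\nabla\theta\rangle\,dv_g$. Let $\bar\psi$ be the mean
of $\psi$, and let $\widetilde\psi$ be a periodic primitive of $\psi-\bar\psi$. Then
\[
 \psi(\theta)\nabla\theta=\bar\psi\nabla\theta^0+\nabla\chi,
 \qquad\chi=\bar\psi\varphi+\widetilde\psi(\theta).
\]
The function $\chi$ is single valued and has finite energy away from the poles. Cut
it off near the poles, where $\nabla w=0$, and approximate $w$ by test functions.
This gives $\int\langle\nabla w,J\nabla\chi\rangle\,dv_g=0$. What remains is
\[
 \bar\psi\int_\Sigma\langle\nabla w,\nabla H^0\rangle\,dv_g
 =2\pi\bar\psi\,(w(p)-w(q))=2\pi\bar\psi\int_{\mathcal I}\phi\,dt.
\]
If $q$ is absent, \eqref{eq:flux} shows that the function
$\max\{\min\{H,0\},-1\}\in H^1_0(\Sigma)$ has zero gradient, so it vanishes.
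\end{proof}

\subsection{The profile}
When $j=1$ we always take $Q=(1,0)$, so that $q$ is absent. Let $\mu$ be the image
of $dv_g$ on $\Sigma$ under $H$, plus an atom of mass $N$ at $0$. Define
\begin{gather*}
 b_+(t)=\mu((t,\infty)),\qquad b_-(t)=\mu((-\infty,t)),\qquad b=\min\{b_+,b_-\},\\
 t_+=\inf\{t:b_+(t)<m\},\qquad t_-=\sup\{t:b_-(t)<m\}.
\end{gather*}
Since $\mu(\R)\ge2m$, the numbers $t_\pm$ are finite and $t_-\le t_+$. We have
$b=b_+<m$ on $(t_+,\infty)$, $b=b_-<m$ on $(-\infty,t_-)$, and $b\ge m$ on
$(t_-,t_+)$. We call the two half-lines the \emph{branches}.

If $j=1$, then $H\ge0$ and $N\ge m$. Hence $t_-=0$, and the negative branch carries
no mass. In that case we discard it, so that $\sum_\pm$ always has $j$ terms.

The profile and the trial field are
\begin{equation}\label{eq:profile}
 u(t)=\exp\Bigl(-\int_{-\infty}^t\rho(b_+)\,dt'-\int_t^\infty\rho(b_-)\,dt'\Bigr),
 \qquad F_{P,Q}=u(H)e^{i\theta}.
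\end{equation}
Thus $0<u\le1$, $u=1$ on $[t_-,t_+]$, and $u'=\mp\rho(b)u$ on the two half-lines.
Since $\rho(0)=1$, the profile decays exponentially at both ends. In integrals over
$\R$ we abbreviate $\rho(b(t))$ and $\sigma(b(t))$ to $\rho$ and $\sigma$. In
integrals over $\Sigma$, the functions $u,\rho,\sigma$ are evaluated at $t=H$.

\begin{lemma}\label{lem:trial}
Each $F_{P,Q}$ belongs to $H^1(\Sigma;\C)$. The map $(P,Q)\mapsto F_{P,Q}$ is
continuous into $L^2$, and
\begin{equation}\label{eq:sym}
 F_{e^{i\vartheta}P,Q}=e^{i\vartheta}F_{P,Q},\qquad
 F_{Q,P}=\overline{F_{P,Q}},\qquad F_{P,P}=1.
\end{equation}
\end{lemma}
\begin{proof}
Away from the poles, \eqref{eq:Theta} and \eqref{eq:orth} give
$|\nabla F|^2=u^2(\rho^2s^2+\Theta^2)\le2u^2s\Theta+1$. This is integrable by
\eqref{eq:flux}. As $F$ is bounded, the poles are removable.

If $H_n\to H$ almost everywhere, then $b_{\pm,n}\to b_\pm$ off a countable set. The
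uniform $L^1$ bound on $H_n$ gives $t_0$ such that $b_{+,n}\ge m$ on
$(-\infty,-t_0)$ and $b_{-,n}\ge m$ on $(t_0,\infty)$. Hence $u_n\to u$ locally
uniformly, and dominated convergence proves continuity. The identities
\eqref{eq:sym} follow from Lemma~\ref{lem:potential}(ii).
\end{proof}

\begin{lemma}\label{lem:levels}
For every bounded Borel function $\phi\ge0$,
\begin{align}
 \int_\Sigma\phi(H)\,s\,dv_g&\ge2\pi\int_\R\phi\,\sigma\,dt,\label{eq:length}\\
 \int_\Sigma\phi(H)(1-\sigma s)^2\,dv_g+2\pi\int_\R\phi\,\sigma^2\,dt
 &\le\int_\R\phi\,d\mu.\label{eq:slack}
\end{align}
\end{lemma}
\begin{proof}
For $t>0$ we have $|\{H>t\}|=b_+(t)$, and we claim that
$I(b_+(t))\ge2\pi\sigma(b(t))$. For $K\le0$ this holds because $I$ is increasing.
For $K>0$ use $b_++b_-\le4\pi/K$, the symmetry of $I$, and its monotonicity on
$[0,2\pi/K]$. Apply Lemma~\ref{lem:iso} to $\min\{(H-t)_+,t'-t\}$, where $0\le t<t'$.
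This proves \eqref{eq:length} for the indicator of $(t,t')$. Negative intervals are
treated in the same way, and \eqref{eq:length} follows.

Next, $(1-\sigma s)^2\le1-2\sigma s+\sigma^2s\Theta$. For compactly supported $\phi$,
integrate this using \eqref{eq:flux} and \eqref{eq:length} to obtain
\eqref{eq:slack}. Monotone convergence removes the support condition.
\end{proof}

\subsection{Area coordinates on the branches}\label{sec:areacoord}
Consider the positive branch. For $t_+<t<t'$, inequality \eqref{eq:slack} gives
\begin{equation}\label{eq:drop}
 2\pi\int_t^{t'}\sigma^2\le b(t)-b(t').
\end{equation}
The image of the measure $2\pi\sigma^2dt$ on $(t_+,\infty)$ under $b$ therefore has
the form $\kappa_+(a)\,da$ on $(0,m)$, with $0\le\kappa_+\le1$. For $0<a\le m$ put
$T(a)=\inf\{t:b_+(t)<a\}$ and $U_+(a)=u(T(a))$. By \eqref{eq:riccati} and
\eqref{eq:profile},
\begin{equation}\label{eq:U}
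 U_+(a)=\exp\Bigl(-\int_a^m\kappa_+\frac{f'}f\Bigr),\qquad f\le U_+\le1.
\end{equation}
By \eqref{eq:drop}, $b$ is strictly decreasing on the branch wherever it is positive.
At such points $u(t)=U_+(b(t))$. Define $\kappa_-$ and $U_-$ in the same way.

The map $T$ sends Lebesgue measure on $(0,m)$ to $\mu|_{(t_+,\infty)}$ plus an atom at
$t_+$. Hence, for continuous $\phi$ with $\phi(1)=0$,
\begin{equation}\label{eq:distr}
 \int_\R\phi(u)\,d\mu=\sum_\pm\int_0^m\phi(U_\pm)\,da.
\end{equation}
Taking $\phi(x)=1-x^2$ gives a lower bound for the mass that does not depend on
$\delta$:
\begin{equation}\label{eq:mass}
 M(F)\ge A-\int_\R(1-u^2)\,d\mu\ge j\int_0^mf^2\,da.
\end{equation}

\section{The weighted comparison}\label{sec:comparison}
Fix $0\le\eps<1$ and set
\begin{gather*}
 k=\frac1{\beta+1},\qquad c_1=1-k\eps,\quad c_2=1+k\eps,\qquad
 \alpha_1=(1+\eps)c_1,\quad\alpha_2=(1-\eps)c_2,\\
 \bar\alpha=\frac{\alpha_1+\alpha_2}2=1-k\eps^2,\qquad
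 d=\sqrt{\alpha_1\alpha_2}=\sqrt{(1-\eps^2)(1-k^2\eps^2)},\qquad
 \gamma=\beta-\bar\alpha.
\end{gather*}
Then $1-\eps^2\le d\le\bar\alpha\le1$, and $\gamma>0$ because $\beta\ge2$. The weights
are chosen so that
\begin{equation}\label{eq:weights}
 \beta c_1-\alpha_2=\beta c_2-\alpha_1=\gamma,\qquad\bar\alpha\beta-\gamma=1-\eps^2.
\end{equation}
For $F=F_{P,Q}=X+iY$ define
\[
 \mathcal Q(F)=c_1\bigl[(1+\eps)E(X)-\beta M(X)\bigr]
 +c_2\bigl[(1-\eps)E(Y)-\beta M(Y)\bigr].
\]
We also introduce the deficits
\begin{align*}
 \mathcal D_0&=\int_{\Sigma\setminus\Omega}(1-u^2)\,dv_g+N(1-u(0)^2),\\
 \mathcal D_\pm&=\int_0^mf^2\bigl[\bar\alpha(y-1)(1-\kappa_\pm)
 +(d-1+\eps^2)\kappa_\pm\bigr]\,da.
\end{align*}
They are nonnegative by Lemma~\ref{lem:model}.

\begin{proposition}\label{prop:comparison}
For all parameters $P,Q$ and all $0<\delta\le1$,
\begin{equation}\label{eq:master}
 \mathcal Q(F)+\gamma\mathcal D_0+\sum_\pm\mathcal D_\pm\le4\delta|\Sigma|.
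\end{equation}
\end{proposition}
\begin{proof}
\emph{Passing from $\Omega$ to $\Sigma$.} Put
\[
 \alpha_\parallel=\alpha_1\cos^2\theta+\alpha_2\sin^2\theta,\qquad
 \alpha_\perp=\alpha_1\sin^2\theta+\alpha_2\cos^2\theta.
\]
By \eqref{eq:weights},
$\beta(c_1\cos^2\theta+c_2\sin^2\theta)=\alpha_\perp+\gamma$. Together with
\eqref{eq:orth}, this gives
\[
 \mathcal Q(F)+\gamma A=\int_\Omega\bigl[\alpha_\parallel u^2\rho^2s^2
 +\alpha_\perp u^2(\Theta^2-1)+\gamma(1-u^2)\bigr]\,dv_g.
\]
Let $e=\alpha_\parallel u^2\rho^2s^2+\alpha_\perp u^2(\Theta^2-1)_+\ge0$. Then
\begin{equation}\label{eq:transplant}
 \mathcal Q(F)+\gamma A+\gamma\mathcal D_0\le\int_\Sigma e\,dv_g
 +\gamma\int_\R(1-u^2)\,d\mu.
\end{equation}
The right side no longer involves the shape of $\Omega$.

\emph{A pointwise bound.} For every $\tau\ge0$,
\begin{equation}\label{eq:pointwise}
 (\Theta^2-1)_+\le(1+\tau^2)s\Theta-2\tau(s-\delta).
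\end{equation}
If $s\ge1$, then $\Theta=s$, and the difference of the two sides is
$(\tau s-1)^2+2\tau\delta$. If $s\le1$, the left side vanishes, and the right side is
at least $2\tau(s\Theta-s+\delta)\ge0$.

\emph{The middle levels.} On $\Sigma_0=\{t_-\le H\le t_+\}$ we have $u=1$ and
$\rho s=0$ almost everywhere. Since $\alpha_\perp\le2$, the choice $\tau=1$ gives
$e\le4(s\Theta-s+\delta)$ there. By \eqref{eq:flux} and \eqref{eq:length},
\[
 \int_{\Sigma_0}s\Theta\,dv_g\le2\pi(t_+-t_-)\le\int_{\Sigma_0}s\,dv_g.
\]
Thus $\Sigma_0$ contributes at most $4\delta|\Sigma_0|$ to \eqref{eq:transplant}.

\emph{Reduction to one variable on a branch.} On $\Sigma_+=\{H>t_+\}$ choose
$\tau=d\sigma/\alpha_\perp$. Using also $s^2\le s\Theta$, we get
\[
 e\le u^2\Bigl(\alpha_\parallel\rho^2+\alpha_\perp+\frac{d^2\sigma^2}{\alpha_\perp}\Bigr)
 s\Theta-2du^2\sigma s+2\delta.
\]
The angular means of $\alpha_\parallel$, $\alpha_\perp$ and $1/\alpha_\perp$ are
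$\bar\alpha$, $\bar\alpha$ and $1/d$. Apply \eqref{eq:flux} to the first term and
\eqref{eq:length} to the second. By Fubini's theorem,
$\int_{(t_+,\infty)}(1-u^2)\,d\mu=\int_{t_+}^\infty2\rho u^2b\,dt$. The positive branch
therefore contributes at most $\mathcal J+2\delta|\Sigma_+|$, where
\[
 \mathcal J=\int_{t_+}^\infty u^2\bigl[2\pi\bar\alpha(1+\rho^2)-2\pi d\sigma^2
 +2\gamma\rho b\bigr]\,dt.
\]

\emph{Evaluation of $\mathcal J$.} On $[0,m]$ let $\Psi(a)=2\pi\bar\alpha\rho(a)+\gamma a$.
Then $\Psi(m)=\gamma m$. By \eqref{eq:riccati} and \eqref{eq:weights},
\[
 \Psi'=\bar\alpha y-(1-\eps^2)\ge\bar\alpha(y-1)\ge0.
\]
Since $\sigma^2y=1-\rho^2$, the bracket in $\mathcal J$ equals
\[
 2\rho\Psi(b)+2\pi\sigma^2\bigl[\Psi'(b)-(d-1+\eps^2)\bigr].
\]
For the first term, write $2\rho u^2=-(u^2)'$ and $\Psi(b)=\gamma m-\int_b^m\Psi'$.
Fubini's theorem gives
\[
 \int_{t_+}^\infty2\rho u^2\Psi(b)\,dt=\gamma m-\int_0^mU_+^2\Psi'\,da.
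\]
By the definition of $\kappa_+$, the second term contributes
$\int_0^mU_+^2[\Psi'-(d-1+\eps^2)]\kappa_+\,da$. Hence
\[
 \mathcal J=\gamma m-\int_0^mU_+^2\bigl[\Psi'(1-\kappa_+)+(d-1+\eps^2)\kappa_+\bigr]\,da
 \le\gamma m-\mathcal D_+.
\]
The negative branch is treated identically. Insert these bounds in
\eqref{eq:transplant} and use $jm=A$.
\end{proof}

\section{Simultaneous centering and the spectral conclusion}\label{sec:center}
\subsection{Vanishing of the moments}
Fix a real orthonormal Neumann eigenbasis $\phi_0,\phi_1,\dots$ of $L^2(\Omega)$, with
$\phi_0$ constant.

\begin{proposition}\label{prop:center}
Let $(P,Q)\mapsto F_{P,Q}\in L^2(\Omega;\C)$ be continuous on $S^3\times S^3$ and satisfy
\eqref{eq:sym}. For $j=1,2$, some member $F=X+iY$ of the family satisfies
\begin{equation}\label{eq:centered}
 X\perp\phi_0,\dots,\phi_{j-1},\qquad Y\perp\phi_0,\dots,\phi_j.
\end{equation}
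For $j=1$, the parameter $Q$ may be prescribed.
\end{proposition}
\begin{proof}
It is enough to make $F$ orthogonal to $\phi_0,\dots,\phi_{j-1}$. We can then multiply
$P$ by a unimodular constant to make $\int_\Omega F\phi_j\,dv_g$ real.

For $j=1$, the odd map $P\mapsto\int_\Omega F_{P,Q}\,dv_g$ from $S^3$ to $\C$ has a zero
by the Borsuk--Ulam theorem.

For $j=2$, suppose that
$\mathcal M(P,Q)=(\int_\Omega F_{P,Q}\,dv_g,\int_\Omega F_{P,Q}\phi_1\,dv_g)\in\C^2$
never vanishes. Its normalization maps $S^3\times S^3$ to $S^3$. Let $n_1,n_2$ be the
degrees on the two factors. The map is odd in $P$, so $n_1$ is odd by Borsuk's theorem.
Complex conjugation preserves the orientation of $\C^2$, so \eqref{eq:sym} gives
$n_2=n_1$. The degree on the diagonal is then $n_1+n_2\ne0$. But
$\mathcal M(P,P)=(A,0)$ is constant.
\end{proof}

\subsection{The inequalities}\label{sec:ineq}
\begin{proof}[Proof of \eqref{eq:main} and \eqref{eq:first}]
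Suppose that $\lambda_j^{-1}+\lambda_{j+1}^{-1}\le2/\beta$. We must show that equality
holds. Put
\[
 \eps=\frac\beta2\Bigl(\frac1{\lambda_j}-\frac1{\lambda_{j+1}}\Bigr)\in[0,1),\qquad
 \eta=1-\frac\beta2\Bigl(\frac1{\lambda_j}+\frac1{\lambda_{j+1}}\Bigr)\ge0.
\]
Then $(1+\eps)\lambda_j-\beta=\eta\lambda_j$ and
$(1-\eps)\lambda_{j+1}-\beta=\eta\lambda_{j+1}$.

For each $\delta$ choose $F$ as in Proposition~\ref{prop:center}. Then
$E(X)\ge\lambda_jM(X)$ and $E(Y)\ge\lambda_{j+1}M(Y)$. Hence \eqref{eq:mass} and
\eqref{eq:master} give
\begin{equation}\label{eq:final}
 0\le c_1\eta\lambda_j\,j\int_0^mf^2\,da\le\mathcal Q(F)\le4\delta|\Sigma|.
\end{equation}
Letting $\delta\to0$ yields $\eta=0$. This proves the reciprocal inequalities. The
bounds $\lambda_j\le\beta$ follow from $\lambda_j\le\lambda_{j+1}$.
\end{proof}

\subsection{The equality case}
\begin{proof}[Completion of the proofs of Theorems~\ref{thm:main} and~\ref{thm:first}]
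A disjoint union of $j$ model disks has $\lambda_j=\lambda_{j+1}=\beta$. Conversely,
assume the strict area hypothesis, so that $Km<2\pi$ and $N>0$. If $\lambda_j=\beta$,
the reciprocal inequality is also an equality. We may therefore assume
$\lambda_j^{-1}+\lambda_{j+1}^{-1}=2/\beta$.

Let $F_n$ be the fields chosen above for a sequence $\delta_n\to0$. By
\eqref{eq:final}, every term on the left of \eqref{eq:master} is nonnegative, so each
tends to zero. We pass to subsequences without comment.

\emph{The limiting field.} Since $y>1$ and $f>0$ on $(0,m)$, we have
$\kappa_{\pm,n}\to1$ in $L^1(0,m)$. It follows that $d=1-\eps^2$, which forces $\eps=0$.
Thus $\lambda_j=\beta$ and $E(F_n)-\beta M(F_n)\to0$.

The $F_n$ are bounded and orthogonal to $\phi_0,\dots,\phi_{j-1}$. Expanding them in the
eigenbasis shows that they converge in $H^1(\Omega)$ to a solution $F$ of
$-\Delta F=\beta\omega F$. We may assume that $F_n$ and $\nabla F_n$ converge almost
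everywhere. By elliptic regularity $F\in W^{2,4}_{\rm loc}\subset C^1$, and $|F|\le1$.

By \eqref{eq:U}, the monotone functions $U_{\pm,n}$ converge to $f$ pointwise, and hence
uniformly. Since $\mathcal D_0\to0$, we have $u_n(0)\to1$, and $u_n(H_n)\to1$ in measure
on $\Sigma\setminus\Omega$. Therefore \eqref{eq:distr} gives
$\int_\Omega\phi(|F|)\,dv_g=j\int_0^m\phi(f)\,da$ for continuous $\phi$ with $\phi(1)=0$.
As $A=jm$, we conclude that $0<|F|<1$ almost everywhere in $\Omega$.

\emph{A local isometry.} Define $r:\Omega\to[0,R]$ by $|F|=v(r)$. Apply \eqref{eq:slack}
to the indicators of the branches:
\[
 \int_{\{|F_n|<1\}}(1-\sigma s_n)^2\,dv_g\le\sum_\pm\int_0^m(1-\kappa_{\pm,n})\,da
 \longrightarrow0.
\]
At almost every point of $\Omega$ we thus have $\sigma(b_n)s_n\to1$, where
$b_n=b_n(H_n)$. In particular $b_n>0$ for large $n$. So $|F_n|=U_{\pm,n}(b_n)$, and
$f(b_n)\to v(r)$. Consequently $s_n\to1/S(r)\ge1$, and \eqref{eq:Theta} gives
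$\Theta_n\to1/S(r)$ as well. Write $F=v(r)e^{i\theta}$. Passing to the limit in
\eqref{eq:orth} and in $|\nabla|F_n||=|F_n|\rho(b_n)s_n$, we obtain
\begin{equation}\label{eq:limit}
 |\nabla|F||=v'(r),\qquad|\nabla\theta|=1/S(r),\qquad
 \langle\nabla|F|,\nabla\theta\rangle=0.
\end{equation}
By continuity these identities hold wherever $F\ne0$.

The model field $F_*=v(r)e^{i\theta}$ is a diffeomorphism of $D_K(m)$ onto $\D$. By
\eqref{eq:limit}, the $C^1$ map $W=F_*^{-1}\circ F$ pulls the model metric back to $g$
almost everywhere on $\{|F|<1\}$, and hence everywhere on that set.

\emph{Absence of an interface.} Suppose $|F(x)|=1$ for some $x\in\Omega$. Near $x$, the
equation for $F$ gives $\operatorname{div}(|F|^2\nabla\theta)=0$. By \eqref{eq:limit},
$\theta$ is harmonic and has nonzero gradient. Let $\xi$ be a harmonic conjugate with
$\xi(x)=0$. On a small rectangle in the conformal coordinates $(\xi,\theta)$,
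\[
 g=S(r)^2(d\xi^2+d\theta^2),\qquad r=r(\xi),\qquad|dr/d\xi|=S(r)\quad\text{where }r<R.
\]
The set $\{r=R\}$ has empty interior, and $r$ has no critical point outside it. By
Rolle's theorem, $r=R$ only at $\xi=0$. Thus $r$ increases for $\xi<0$ and decreases for
$\xi>0$.

The derivative of $\log S(r(\xi))$ therefore jumps from $S'(R)$ to $-S'(R)$ at $\xi=0$.
Here $S'(R)>0$, because $Km<2\pi$. This is a negative line mass in the Laplacian of the
logarithm of the density, which contradicts the conformally invariant condition
\eqref{eq:curv}. Hence $|F|<1$ throughout $\Omega$.

\emph{Properness.} By \eqref{eq:flux}, the functions $w_n=u_n(0)-u_n(H_n)$ satisfy
\[
 \int_\Sigma|\nabla w_n|^2\,dv_g\le2\pi\int_\R|u_nu_n'|\,dt=2\pi.
\]
They belong to $H^1_0(\Sigma)$, as one sees by truncating $H_n$. Their limit
$w=(1-|F|)\mathbf 1_\Omega$ therefore belongs to $H^1_0(\Sigma)$. Its gradient is bounded,
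by \eqref{eq:limit}. So the extension of $w$ by zero is Lipschitz on $\C$. It vanishes
outside $\overline\Omega$, and hence on the Lipschitz boundary $\partial\Omega$.

Thus $|F|\to1$ at $\partial\Omega$, and $W:\Omega\to D_K(m)$ is a proper local isometry.
It is a covering of a disk, so it maps each component of $\Omega$ isometrically onto
$D_K(m)$. There are $A/m=j$ components.
\end{proof}

\section{Supercritical areas and sharpness}\label{sec:large}
Throughout this section we scale so that $K=1$.

\subsection{The upper bounds}
\begin{proof}[Proof of \eqref{eq:super}]
Take $\Sigma=\Omega$, with $A>4\pi$, and take $\delta=1$. Then $H=H^0$ and
$\theta=\theta^0$. For $t\ge0$ put $a_\pm(t)=|\{\pm H>t\}|$, and replace
\eqref{eq:profile} by
\[
 \varrho(a)=\max\Bigl\{1-\frac a{2\pi},-1\Bigr\},\qquad
 u(\pm t)=\exp\Bigl(-\int_0^t\varrho(a_\pm)\,dt'\Bigr),\qquad F_{P,Q}=u(H)e^{i\theta}.
\]
Since $a_\pm(t)\le\|H\|_{L^1}/t$, these profiles are uniformly bounded and decay
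exponentially. The conclusions of Lemma~\ref{lem:trial} follow as before. Choose $F$
satisfying \eqref{eq:centered} with $j=2$. It has mean zero, so $H\not\equiv0$.

Each nonempty sign domain $\{\pm H>0\}$ is mapped conformally onto $\D$ by
$(B_P/B_Q)^{\pm1}$, and $\{H=0\}$ has area zero. For two poles this is
\cite[Lemma~3.1]{LLZ}, and for one pole it is immediate. Fix a nonempty sign domain.
Write $a=a_\pm$, $u=u(\pm t)$ and $\varrho=\varrho(a(t))$.

The superlevel sets are smooth Jordan domains, and $a\in C^1(0,\infty)$. The flux through
each level is $2\pi$. The Cauchy--Schwarz inequality and \eqref{eq:bol} therefore give
$-2\pi a'\ge a(4\pi-a)$. Whether or not $a\le4\pi$, this implies
\begin{equation}\label{eq:areaode}
 2\pi(1-\varrho^2)\le-a'.
\end{equation}
The sign domain contributes the energy and mass
\[
 E_\pm=2\pi\int_0^\infty u^2(1+\varrho^2)\,dt,\qquad M_\pm=\int_0^\infty u^2(-a')\,dt.
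\]
The slopes of $\varrho$ are $-1/(2\pi)$ and $0$, so
$2\pi(u^2\varrho)'\le u^2(-4\pi\varrho^2-a')$. Integration gives
\[
 4\pi\int_0^\infty u^2\varrho^2\,dt\le M_\pm+2\pi\varrho(A_\pm),\qquad A_\pm=a_\pm(0).
\]
Adding \eqref{eq:areaode}, integrated against $u^2$, we obtain
$E_\pm\le2M_\pm+2\pi\varrho(A_\pm)$.

If there is one sign domain, its area is $A$, and $\varrho(A)=-1$. If there are two, then
$A_++A_-=A$ and $\varrho(A_+)+\varrho(A_-)<0$. Indeed, this sum equals $2-A/(2\pi)$ when
both areas are at most $4\pi$. Otherwise one term is $-1$ and the other is less than $1$.
In all cases $E(F)<2M(F)$.

By \eqref{eq:flux}, $E(X)=E(Y)=E(F)/2$. Thus
\[
 \frac1{\lambda_2}+\frac1{\lambda_3}\ge\frac{M(X)}{E(X)}+\frac{M(Y)}{E(Y)}
 =\frac{2M(F)}{E(F)}>1,
\]
and $\lambda_2<2$ follows.
\end{proof}

Nadirashvili~\cite{Nad} and Petrides~\cite{Pet} proved that
$\lambda_2\cdot\mathrm{Area}\le16\pi$ for every smooth metric on $S^2$. This implies
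\begin{equation}\label{eq:16pi}
 \lambda_2(\Omega)\le16\pi/A.
\end{equation}
To see it, regard $\Omega$ as a subset of the Riemann sphere. Choose uniformly bounded,
smooth, positive conformal densities that converge almost everywhere to the density of $g$
on $\Omega$ and to zero elsewhere. Their first three normalized eigenfunctions are bounded
in $H^1(S^2)$, by the Poincar\'e inequality. Along a subsequence they converge weakly in
$H^1$ and strongly in $L^2$. The limits are orthonormal on $\Omega$. Lower semicontinuity
of the energy and the min--max principle give \eqref{eq:16pi}.

\subsection{Extremizing sequences}\label{sec:sharp}
Write $z=e^{t+i\theta}$. For a metric $\ell(t)^2(dt^2+d\theta^2)$, condition
\eqref{eq:curv} reads $(\log\ell)''+\ell^2\ge0$ away from the origin. The unit sphere is
given by $\ell=\sech t$.

\begin{proof}[Completion of the proof of Theorem~\ref{thm:area}]
For $A\le4\pi$, the upper bound in \eqref{eq:sup} is contained in Theorem~\ref{thm:main},
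and it is sharp by \cite[Theorems~1.2 and~1.3]{LLZ}. Let $A>4\pi$ and put
$\nu=\min\{A/(4\pi)-1,\,1\}\in(0,1]$. We attach a sphere to one tip of a spindle of
curvature $1$ and area $4\pi\nu$, and remove the other tip.

For large $T$ define $T'>0$ by $\sech T'=\nu\sech(\nu T)$. On the disk $\{t<2T\}$ put
\[
 \ell(t)=\begin{cases}
 \sech(t+T'),&t\le0,\\
 \nu\sech(\nu(t-T)),&0\le t\le2T.
 \end{cases}
\]
The corresponding weight is continuous and positive on the closed disk, and smooth at the
origin. Both pieces have curvature $1$. At $t=0$, the derivative $(\log\ell)'$ jumps upward
from $-\tanh T'$ to $\nu\tanh(\nu T)$. This is therefore a $1$-disk. Its area is
\[
 A_T=2\pi(1+\tanh T')+4\pi\nu\tanh(\nu T),
\]
which tends to $4\pi(1+\nu)\le A$ from below.

Cutting along $t=0$ can only lower the Neumann eigenvalues. So $\lambda_2$ is at least the
smaller of the first positive eigenvalues of the two pieces. The first piece is the unit
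sphere with a small cap removed. In the variable $\tau=\nu(t-T)$, the second has Rayleigh
quotient
\[
 \frac{\iint(w_\tau^2+\nu^{-2}w_\theta^2)\,d\tau\,d\theta}
 {\iint w^2\sech^2\tau\,d\tau\,d\theta},\qquad|\tau|<\nu T.
\]
Since $\nu\le1$, this is at least the quotient for the unit sphere with two small caps
removed.

As the caps shrink, the first positive Neumann eigenvalue of the perforated sphere has lower
limit at least $2$. This is the standard argument of Rauch--Taylor~\cite{RT}. Harmonic
extension into the caps is uniformly bounded in $H^1$. Normalized eigenfunctions with bounded
eigenvalues therefore subconverge to a unit function of mean zero on the sphere, and the
energy is lower semicontinuous.

Multiply the metric by $A/A_T>1$. This preserves \eqref{eq:curv} and makes the area exactly
$A$. The resulting disks satisfy
\[
 \liminf_{T\to\infty}\lambda_2\ge\frac{8\pi(1+\nu)}A=\min\Bigl\{2,\frac{16\pi}A\Bigr\}.
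\]
With \eqref{eq:super} and \eqref{eq:16pi}, this proves \eqref{eq:sup}. For $A\le8\pi$ it also
gives $\lambda_2^{-1}+\lambda_3^{-1}\le2/\lambda_2\to1$, so the reciprocal bound is sharp.
\end{proof}

\begin{remark}
On a cap of radius $R>\pi/2$, the function $\sin r\cos\theta$ has mean zero and satisfies
$E-2M=\pi\sin^2R\cos R<0$. Hence $\beta_1(A/2)<2$ for $4\pi<A<8\pi$. By \eqref{eq:sup}, the
two-disk bound fails at every such area.
\end{remark}

\begin{remark}
Let $\Sigma=\{t<T+2\pi\}$, with $\ell=\sech t$ for $t\le T$ and $\ell=\sech T$ for $t\ge T$.
For $T>0$ this is a $1$-disk, and $|\Sigma|\to4\pi$ as $T\to\infty$. The subset
$\Omega=\{T<t<T+2\pi\}$ is a flat cylinder whose length equals its circumference, so
$\lambda_2A=4\pi^2$. Since $A\to0$, we have
$A\beta_1(A/2)\to2\pi\lambda_1(\D)\le8\pi<4\pi^2$. Thus the constant $4\pi$ in the hypothesis
of Theorem~\ref{thm:main} cannot be replaced by any larger number.
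\end{remark}

\begin{thebibliography}{99}
\bibitem{AC} H.~W. Alt and L.~A. Caffarelli, Existence and regularity for a minimum problem
with free boundary, \emph{J. Reine Angew. Math.} 325 (1981), 105--144.
\bibitem{Bandle} C. Bandle, Isoperimetric inequality for some eigenvalues of an
inhomogeneous, free membrane, \emph{SIAM J. Appl. Math.} 22 (1972), 142--147.
\bibitem{Beurling} A. Beurling, An extension of the Riemann mapping theorem,
\emph{Acta Math.} 90 (1953), 117--130.
\bibitem{BH} D. Bucur and A. Henrot, Maximization of the second non-trivial Neumann
eigenvalue, \emph{Acta Math.} 222 (2019), 337--361.
\bibitem{BMN} D. Bucur, E. Martinet and M. Nahon, Sharp inequalities for Neumann eigenvalues
on the sphere, \emph{J. Differential Geom.} (2025).
\bibitem{CY} Chen and Yang, two papers on reciprocal Neumann inequalities, cited here as
described in \cite[Section~1]{LLZ}.
\bibitem{FL} P. Freitas and R.~S. Laugesen, Two balls maximize the third Neumann eigenvalue
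in hyperbolic space, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 23 (2022).
\bibitem{GNP} A. Girouard, N. Nadirashvili and I. Polterovich, Maximization of the second
positive Neumann eigenvalue for planar domains, \emph{J. Differential Geom.} 83 (2009),
637--661.
\bibitem{HLT} Y. He, Y. Li and Q. Tang, A proof of the Ashbaugh--Benguria conjecture for
reciprocal sums of Neumann eigenvalues, arXiv:2606.08271.
\bibitem{HLWZ} H. Hu, M. Liu, Q. Wu and W. Zou, Sharp harmonic-mean bounds for Neumann
eigenvalues on Riemannian surfaces and counterexamples to geodesic ball optimality on
higher-dimensional spheres, arXiv:2609.35360.
\bibitem{KS} R.~V. Kohn and G. Strang, Optimal design and relaxation of variational
problems, I, \emph{Comm. Pure Appl. Math.} 39 (1986), 113--137.
\bibitem{LL} J.~J. Langford and R.~S. Laugesen, Maximizers beyond the hemisphere for the
second Neumann eigenvalue, \emph{Math. Ann.} 386 (2023), 2255--2281.
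\bibitem{LLZ} M. Liu, Z. Long and W. Zou, A sharp two-disk bound for the second positive
Neumann eigenvalue under a curvature upper bound, arXiv:2609.26609.
\bibitem{Nad} N. Nadirashvili, Isoperimetric inequality for the second eigenvalue of a
sphere, \emph{J. Differential Geom.} 61 (2002), 335--340.
\bibitem{Pet} R. Petrides, Maximization of the second conformal eigenvalue of spheres,
\emph{Proc. Amer. Math. Soc.} 142 (2014), 2385--2394.
\bibitem{PS} L. Provenzano and A. Savo, On the isoperimetric inequality for the first
positive Neumann eigenvalue on the sphere, arXiv:2603.04236.
\bibitem{RT} J. Rauch and M. Taylor, Potential and scattering theory on wildly perturbed
domains, \emph{J. Funct. Anal.} 18 (1975), 27--59.
\bibitem{Szego} G. Szeg\H{o}, Inequalities for certain eigenvalues of a membrane of given
area, \emph{J. Rational Mech. Anal.} 3 (1954), 343--356.
\bibitem{KW} K. Wang, An upper bound for the second Neumann eigenvalue on Riemannian
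manifolds, \emph{Geom. Dedicata} 201 (2019), 317--323.
\bibitem{WW} X. Wang and Z. Wang, On the isoperimetric inequality for the third Robin
eigenvalue on surfaces, arXiv:2610.34134.
\bibitem{Weinberger} H.~F. Weinberger, An isoperimetric inequality for the $N$-dimensional
free membrane problem, \emph{J. Rational Mech. Anal.} 5 (1956), 633--636.
\end{thebibliography}

\end{document}
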